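# A short proof of convergence for the Imbert–Serfaty games, with two corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbert and Serfaty introduced repeated games for integral curvature flow, for eikonal equations whose speed changes sign, and for parabolic integro-differential equations. We prove their convergence theorems for the first two games, with the rules unchanged and under the stated hypotheses, from one explicit strategy for a single round. Their theorem for the integro-differential game is false as stated. We give a counterexample, add one rule, and give a short proof for the corrected game. Finally, we show that the curvature game fails for non-integrable kernels, and we recover those flows by truncation.

## 1. Previous results and what is new

Kohn and Serfaty approximated curvature flow [KS1] and fully nonlinear equations [KS2] by deterministic games. Imbert and Serfaty [IS] extended this to nonlocal equations. In the numbering of the arXiv version, they state convergence theorems for integro-differential equations (Theorem 1), eikonal equations (Theorem 2) and integral curvature flow (Theorem 3).

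I know of no other proof of these theorems. General convergence frameworks, such as [BS] and the recent [TRR], assume that the scheme is consistent, and consistency is the difficulty here.

Theorems 2 and 3 of [IS] are proved through eleven lemmas (3.3–3.13) and two propositions. Each player's turn is expanded from above and from below, in each regime of the time step. The expansions are then composed case by case.

This paper contains three results.

* **Theorem A contains Theorems 2 and 3 of [IS]**, and allows any bounded uniformly continuous terminal datum. All the expansions are replaced by Lemma 2. The new point is to fix one speed $k$ and one set $G$, both independent of $\varepsilon$, and to compare every move with them. The whole proof is Section 3.
* **Theorem 1 of [IS] is false**, already for the heat equation. Theorem B proves its conclusion after one rule is added, for the full range of the exponent $\alpha$ in [IS].
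* **Integrability of the kernel is necessary.** The hypotheses printed in [IS] imply it, although a non-integrable kernel is listed there as an example. Theorem C shows that for non-integrable kernels the game does not move the front at all, and that truncating the kernel repairs this.

The only outside results used are comparison principles for the limit equations, which [IS] also quote. Lemma 1 is the argument of Barles and Souganidis [BS]. Stepping along the gradient and bounding a curvature by an inclusion of sets are ideas from [IS]. The balance of cost and gain in Lemma 3 is in the spirit of [KS2].

## 2. The geometric games

Throughout, $0<\varepsilon<1$, balls $B_r(x)$ are open, $z=(t,x)$, and $u_T:\mathbb R^N\to\mathbb R$ is bounded and uniformly continuous, with modulus $\omega$.

### Equations

We consider
$$\partial_tu+V|Du|=0\quad\text{in }(0,T)\times\mathbb R^N,\qquad u(T,\cdot)=u_T,\tag{1}$$
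in two cases.

**(E)** $V=v(x)$, where $v$ is Lipschitz, of any sign, and possibly unbounded.

**(K)** $V=\kappa(x,\{u(t,\cdot)\ge u(t,x)\})$, where
$$\kappa(y,E)=\int K(\xi-y)\,(\mathbf 1_E-\mathbf 1_{E^c})(\xi)\,d\xi .$$
Here $K\ge0$ is even, integrable, supported in $B_R(0)$, and $W^{1,1}$ outside each ball centred at $0$. These properties follow from the hypotheses of [IS], which include $\int_{B_\delta(0)}K=o(1/\delta)$.

The quantity $\kappa(y,E)$ depends on $E$ only through $E\cap B_R(y)$, increases with $E$, and satisfies $\kappa(y,E^c)=-\kappa(y,E)$. As the convolution of an $L^1$ function with a bounded one, it is continuous in $y$. Also $|\kappa|\le\|K\|_1$.

For $\phi\in C^2$ put $H[\phi]=\partial_t\phi+V|D\phi|$, with $V$ computed from $\phi$. A bounded upper semicontinuous function $w$ on $(0,T]\times\mathbb R^N$ is a *subsolution* if $H[\phi](z_0)\ge0$ whenever $\phi\ge w$ with equality at $z_0=(t_0,x_0)$ and $t_0<T$. A function $w$ is a *supersolution* if $-w$ is a subsolution, with $v$ replaced by $-v$ in case (E).

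A *test function* is a $C^2$ function on $\mathbb R\times\mathbb R^N$ that is constant outside a compact set. Any $\phi$ as above can be replaced by the test function
$$\tilde\phi=\zeta\,(\phi+\theta|z-z_0|^2)+(1-\zeta)M .\tag{2}$$
Here $\theta>0$, $M>\sup w$, and $\zeta$ is a smooth cutoff, compactly supported in $(0,T)\times\mathbb R^N$. We take $\zeta=1$ near $z_0$ in case (E), and near $\{t_0\}\times\overline B_R(x_0)$ in case (K). Then $\tilde\phi>w$ except at $z_0$, and $H[\tilde\phi](z_0)\to H[\phi](z_0)$ as $\theta\downarrow0$ by dominated convergence. This replacement also shows that our definition agrees with those in [IS].

**Comparison principle** ([I, Theorem 2]; classical in case (E)). *If $w_1$ is a bounded subsolution, $w_2$ is a bounded supersolution, and $w_1(T,\cdot)\le g\le w_2(T,\cdot)$ with $g$ bounded and Lipschitz, then $w_1\le w_2$.*

Since constants may be added to $w_1$ and $w_2$, uniform approximation extends this to $g=u_T$.

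### Rules

The state $(t,x)$ consists of a clock and the position of a token. A *round* is a turn of Paul followed by a turn of Carol. The game stops after the first round that ends with $t\ge T$. Paul maximizes, and Carol minimizes, the value of $u_T$ at the final position.

A *pass* leaves the token in place and takes time $\varepsilon^2$. Every other turn has a *speed* $s>0$ and takes time
$$\tau(s)=\min\{\max\{\varepsilon/s,\varepsilon^{3/2}\},\varepsilon^{1/2}\}.$$
Thus $\tau$ is nonincreasing and $\varepsilon\le(1+s)\tau(s)$. For fixed $s$ and small $\varepsilon$ we have $\tau(s)=\varepsilon/s$.

**Game (E).** Paul must move the token from $x$ to some $y\in B_\varepsilon(x)$ with $v(y)>0$, at speed $v(y)$. He passes if there is no such $y$. Carol does the same with $-v$.

**Game (K).** The player whose turn it is either passes or makes an *offer* $(y,E)$. Here $y\in B_\varepsilon(x)$ and $E=\{\psi\ge\psi(y)\}$, where
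$$\psi\in C^2(\mathbb R^N),\qquad \psi(x)\le\psi(y),\qquad D\psi(y)\ne0,\qquad \kappa(y,E)>0 .$$
The speed is $\kappa(y,E)$. The opponent then places the token anywhere in $E\cap B_R(y)$. In particular, the opponent can always *accept*, that is, place it at $y$.

These are Games 2 and 3 of [IS]. There, Carol's function is written $-\psi$, and a player passes in (K) by choosing, for instance, a constant function.

Let $S_\varepsilon w(z)$ be the value of a single round that starts at $z$ and pays $w(z')$ at its end state $z'$. It is obtained by taking, in order of play, suprema over Paul's choices and infima over Carol's. So $S_\varepsilon$ is monotone and commutes with adding constants. The value of the game is determined by
$$u^\varepsilon=S_\varepsilon u^\varepsilon\ \text{ for }0<t<T,\qquad u^\varepsilon=u_T\ \text{ for }t\ge T,\tag{3}$$
since each round lasts at least $2\varepsilon^2$.

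**Theorem A.** *In both games, $u^\varepsilon$ converges locally uniformly, as $\varepsilon\to0$, to the unique bounded viscosity solution of (1).*

## 3. Proof of Theorem A

Let $\overline u(z)$ and $\underline u(z)$ be the upper and lower limits of $u^\varepsilon(z')$ as $(\varepsilon,z')\to(0,z)$. Consider the following property.

> **(P)** If $\phi$ is a test function and $H[\phi](z_0)<0$, then $z_0$ has a neighbourhood $U$ in which $S_\varepsilon\phi\le\phi-\varepsilon^3$ for all small $\varepsilon$.

**Lemma 1.** *Suppose that $S_\varepsilon$ is monotone, commutes with constants and satisfies (P). If the solutions $u^\varepsilon$ of (3) are uniformly bounded, then $\overline u$ is a subsolution.*

*Proof.* Otherwise some $\phi$ touches $\overline u$ from above at $z_0$, with $H[\phi](z_0)<0$. By (2), we may assume that $\phi$ is a test function, that $\phi>\overline u$ except at $z_0$, and that $\phi\ge u^\varepsilon+1$ outside a fixed compact subset of $(0,T)\times\mathbb R^N$.

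Let $m_\varepsilon=\sup(u^\varepsilon-\phi)$, and choose $z_\varepsilon$ with $(u^\varepsilon-\phi)(z_\varepsilon)>m_\varepsilon-\varepsilon^3$. Along a sequence $\varepsilon\to0$ realizing $\overline u(z_0)$, we have $\liminf m_\varepsilon\ge0$. So the $z_\varepsilon$ eventually lie in the compact set, and $\overline u\ge\phi$ at each of their limit points. Hence $z_\varepsilon\to z_0$. Now (P) gives
$$u^\varepsilon(z_\varepsilon)=S_\varepsilon u^\varepsilon(z_\varepsilon)\le S_\varepsilon\phi(z_\varepsilon)+m_\varepsilon\le\phi(z_\varepsilon)+m_\varepsilon-\varepsilon^3,$$
a contradiction. ∎

**Lemma 2.** *Both games satisfy (P), whichever player moves first in a round.*

*Proof.* Put $a=\partial_t\phi(z_0)$ and $p=D\phi(z_0)$, so that $H[\phi](z_0)=a+V|p|<0$. Fix $k\ne0$ with
$$k>V,\qquad a+k|p|<0,$$
taking $k>0$ if $p=0$. Below, $U$ and $\varepsilon$ are small, and $o(1)$ tends to $0$ as they shrink.

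Consider a round from $z=(t,x)\in U$ to $z'=(t',x')$. If $k<0$, let $D$ be the closed ball of radius $\varepsilon^2$ centred at $x-\varepsilon p/|p|$, and let $y_*$ be its point nearest to $x$. Note that $y_*\in B_\varepsilon(x)$.

Each of the following outcomes gives $\phi(z')\le\phi(z)-\varepsilon^3$.

**(a)** $k>0$ and $|x'-x|\le k(t'-t)$. Indeed $t'-t\ge2\varepsilon^2$, and the mean value theorem gives
$$\phi(z')-\phi(z)\le(a+k|p|+o(1))(t'-t).$$
Since $\tau(k)=\varepsilon/k$, this outcome occurs if each turn either leaves the token in place, or moves it by at most $\varepsilon$ at speed at most $k$.

**(b)** $k<0$, Paul passes, and Carol's turn has speed at least $|k|$ and ends in $D$. Indeed $t'-t\le\varepsilon/|k|+\varepsilon^2$, so
$$\phi(z')-\phi(z)\le\varepsilon\Big(\frac{\max(a,0)}{|k|}-|p|+o(1)\Big),$$
and $\max(a,0)<|k||p|$.

*Game (E).* Near $x_0$ we have $v<k$. If $k<0$, Paul must pass and Carol moves to $y_*$, which gives (b).

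If $k>0$, all of Paul's moves have speed less than $k$. On her turn, Carol leaves the token in place if $v<0$ there. Otherwise any move open to her has speed at most $\varepsilon\operatorname{Lip}v<k$. This gives (a).

*Game (K).* As $\eta\downarrow0$, the open sets
$$G=\{\phi(t_0,\cdot)>\phi(z_0)-\eta\}$$
decrease to $\{\phi(t_0,\cdot)\ge\phi(z_0)\}$, so $\kappa(x_0,G)\to V$. Fix $\eta>0$ with $\kappa(x_0,G)<k$. By continuity,
$$y\in G\quad\text{and}\quad\kappa(y,G)<k\qquad\text{for all }y\text{ near }x_0.\tag{4}$$

As long as the token has not left $G$, Carol plays as follows.

* If Paul's offer $(y,E)$ lets her place the token outside $G$, she does so. Otherwise she accepts. In that case $E\cap B_R(y)\subset G$, so the speed is less than $k$ by (4). Since speeds are positive, this cannot happen if $k<0$.
* On her own turn, she passes if $k>0$. If $k<0$, the token is still at $x$, and she offers $(y_*,\,G^c\cup D)$. To see that this is legal, take
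$$\psi(\xi)=\big(\phi(t_0,\xi)-\phi(z_0)+\eta\big)\,\big(\varepsilon^4-|\xi-c|^2\big),$$
where $c$ is the centre of $D$. Since $D\subset G$ and $x\in G\setminus D$, we have $\{\psi\ge0\}=G^c\cup D$, $\psi(x)<0=\psi(y_*)$, and $\psi$ has nonzero gradient at $y_*$. By (4), the speed is at least $\kappa(y_*,G^c)>|k|$.

If the token never leaves $G$, the outcome is (a) when $k>0$ and (b) when $k<0$.

If it does leave $G$, Carol accepts or passes in the remaining turn, if there is one. Then $x'$ is within $\varepsilon$ of $G^c$. Since $\phi$ is Lipschitz and $t'=t_0+o(1)$, we get $\phi(z')\le\phi(z)-\eta+o(1)$, which also suffices. ∎

*Proof of Theorem A.* We have $|u^\varepsilon|\le\|u_T\|_\infty$, so $\overline u$ is a subsolution by Lemmas 1 and 2. Exchanging the players' names shows that $-u^\varepsilon$ is the value of the game with payoff $-u_T$ in which Carol moves first, with $-v$ in place of $v$. The same lemmas therefore show that $\underline u$ is a supersolution.

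It remains to check the terminal condition. In game (K), either player can always accept and always pass. Each turn then moves the token by at most $M=1+\|K\|_1$ times its duration.

In game (E), every turn satisfies $|x'-x|\le C(1+|x|)(t'-t)$, and hence $1+|x'|\le(1+|x|)e^{C(t'-t)}$. So the same bound on each turn holds, with $M$ locally bounded in the starting point.

The game ends before time $T+2\sqrt\varepsilon$. In both games, therefore,
$$|u^\varepsilon(t,x)-u_T(x)|\le\omega\big(M(T-t+2\sqrt\varepsilon)\big)\qquad(t\le T).$$
Thus $\overline u=\underline u=u_T$ at $t=T$, and comparison gives $\overline u\le\underline u$. The two limits coincide, which means locally uniform convergence to the solution. ∎

## 4. The integro-differential game

Let $\nu$ be a symmetric nonnegative measure with $\int\min(1,|\xi|^2)\,d\nu<\infty$. For $0<R\le\infty$ put
$$I_R[x,\Phi]=\tfrac12\int_{|\xi|<R}\big(\Phi(x+\xi)+\Phi(x-\xi)-2\Phi(x)\big)\,\nu(d\xi).$$
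Let $F(t,x,p,X,l)$ be continuous and elliptic, meaning nonincreasing in $X$ and in $l$. Assume that
$$|F|\le C(1+|p|+|X|+|l|)^\gamma,\qquad\gamma\ge1 .\tag{5}$$
This follows from (A1) and (A3) of [IS], with $\gamma=\max(1,k_1,k_2)$. The first assertion of their Theorem 1 does not list (A3), but its proof uses (A3) in their Lemma 3.1.

The equation is
$$H[u]:=\partial_tu-F(t,x,Du,D^2u,I_R[x,u])=0,\qquad u(T,\cdot)=u_T.\tag{$6_R$}$$
Subsolutions are defined as before, with bounded $\phi$, and supersolutions by reversing the inequalities.

Fix $0<\alpha<1/\gamma$ and put $L=\varepsilon^{-\alpha}$. Write $F[\Phi]=F(t,x,D\Phi(x),D^2\Phi(x),I_R[x,\Phi])$. For finite $R$, the game of [IS] is (3) with
$$S_\varepsilon w(t,x)=\sup_\Phi\ \inf_{y\in B_R(x)}\big\{w(t+\varepsilon,y)+\Phi(x)-\Phi(y)-\varepsilon F[\Phi]\big\},$$
where $\Phi\in C^2_b(\mathbb R^N)$ satisfies $\|\Phi\|_\infty,\,|D\Phi(x)|,\,|D^2\Phi(x)|\le L$.

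### A counterexample to Theorem 1 of [IS]

Take $F=-\operatorname{tr}X$ and $u_T=0$. All the hypotheses of [IS] hold, and the solution is $0$.

Let $\chi\in C_c^\infty(\mathbb R^N)$ equal $|\xi|^2/(2N)$ near $0$. For small $\rho$, the function $\Phi(y)=L\rho^2\chi((y-x)/\rho)$ is admissible. It earns at least $\varepsilon L-L\rho^2\|\chi\|_\infty$ in the round, whatever $y$ is chosen. Letting $\rho\to0$ gives
$$u^\varepsilon(t,x)\ge(T-t)\,\varepsilon^{-\alpha}\longrightarrow+\infty\qquad(t<T).$$
The gap in [IS] is that the $o(\varepsilon)$ in their Lemma 2.1 depends on $\Phi$, over which a supremum is then taken.

### The corrected game

We add one rule: **$D^2\Phi$ must be Lipschitz with constant $L^{1/2}$.**

**Theorem B.** *In the corrected game with $R$ fixed, $\overline u$ and $\underline u$ are a bounded subsolution and a bounded supersolution of $(6_R)$, and both equal $u_T$ at time $T$. If instead $(\varepsilon,R)\to(0,\infty)$, the same holds for $(6_\infty)$. Hence, whenever these equations satisfy the comparison principle, $u^\varepsilon$ converges locally uniformly to the solution of $(6_\infty)$ as $\varepsilon\to0$ and $R\to\infty$, jointly or successively.*

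The remaining hypothesis (A2) of [IS] serves there only to obtain the comparison principle from [BI].

**Lemma 3.** *Let $\psi\in C^3_b(\mathbb R^N)$ and $\eta=\varepsilon^{(1-\alpha\gamma)/3}$. For small $\varepsilon$,*
$$-F[\psi]\le\frac{S_\varepsilon\psi(t,x)-\psi(x)}{\varepsilon}\le-\min_{|q|\le C\eta}F\big(t,x,D\psi(x)+q,\,D^2\psi(x)+C\eta\,\mathrm{Id},\,I_R[x,\psi]+C\eta\big).$$
*The constant $C$ and the threshold for $\varepsilon$ depend only on $F$, $\nu$, $\alpha$, a bound for $\|\psi\|_{C^3}$, and a positive lower bound for $R$.*

*Proof.* For small $\varepsilon$ the choice $\Phi=\psi$ is admissible, and it gives the lower bound. For any admissible $\Phi$, put
$$h(\xi)=(\Phi-\psi)(x+\xi)-(\Phi-\psi)(x),\qquad m=\sup_{B_R(0)}h\ge0.$$
The payoff of $\Phi$ is $\psi(x)-m-\varepsilon F[\Phi]$. Let $q=Dh(0)$, $Y=D^2h(0)$ and
$$d=\max\{|q|,\ \lambda_{\max}(Y),\ I_R[0,h]\}.$$
By ellipticity, it suffices to show that $d\le C\eta$ whenever $\Phi$ does at least as well as $\psi$.

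The rules give $|q|,|Y|\le2L$, $|h|\le4L$ and
$$\big|h(\xi)-q\cdot\xi-\tfrac12Y\xi\cdot\xi\big|\le L^{1/2}|\xi|^3.$$
In particular $d\le CL$. Put $b=2\eta+2Lm/\eta^2$ and $r=\eta L^{-1/2}$. We use $h\le m$ three times.

* At $\xi=\eta q/(L|q|)$, if $q\ne0$, it gives $|q|\le Lm/\eta+2\eta\le b$.
* Added at two opposite points of the sphere $|\xi|=r$, it gives $\lambda_{\max}(Y)\le2m/r^2+2\eta=b$.
* For $r<|\xi|<R$, it gives $h(\xi)+h(-\xi)\le2m\le br^2$. For $|\xi|\le r$, the expansion bounds this sum by $(b+2\eta)|\xi|^2$. Hence $I_R[0,h]\le Cb$.

Thus $d\le Cb$. If $\Phi$ does at least as well as $\psi$, then ellipticity and (5) give
$$m\le\varepsilon\big(F[\psi]-F[\Phi]\big)\le C\varepsilon(1+d)^\gamma\le C\varepsilon L^{\gamma-1}(1+d).$$
Since $\varepsilon L^\gamma=\eta^3$, we obtain $d\le Cb\le C\eta(1+d)$. As $\eta\to0$, this gives $d\le C\eta$ with a larger $C$. ∎

*Proof of Theorem B.* For $g\in C^3_b$, Lemma 3 and (5) give $|S_\varepsilon g-g|\le C_g\varepsilon$ for small $\varepsilon$. By induction on the rounds,
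$$|u^\varepsilon(t,x)-g(x)|\le\|u_T-g\|_\infty+C_g(T-t+\varepsilon)\qquad(t\le T).$$
This gives uniform boundedness. Letting $g\to u_T$ uniformly gives the terminal condition.

Let $\phi$ be a smooth test function. Lemma 3 with $\psi=\phi(t+\varepsilon,\cdot)$ gives
$$S_\varepsilon\phi=\phi+\varepsilon H[\phi]+o(\varepsilon)$$
locally uniformly. When $R\to\infty$ this holds with the operator of $(6_\infty)$, since $I_R[x,\psi]-I_\infty[x,\psi]\to0$ uniformly. So (P) and its mirror image hold for smooth test functions.

These suffice in the proof of Lemma 1. In (2), take $\zeta=1$ on a large ball and then $\theta$ small, so that $H<0$ is preserved. Mollifying the result changes it little in $C^2$ and moves the maximum point of $\overline u-\tilde\phi$ little, so $H<0$ at the new maximum point. Add a constant and apply (2) there again.

Lemma 1 and its mirror image now give the sub- and supersolution properties. Comparison gives convergence for fixed $R$ and joint convergence. Together these give the successive limit. ∎

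## 5. Non-integrable kernels

Let $K$ be as in (K), except that $\int K=\infty$. With $A(p)=\{\xi:|p\cdot\xi|\le|\xi|^2\}$, assume
$$\lim_{p\to0}|p|\int_{A(p)}K=0,\qquad\lim_{\delta\to0}\ \sup_{|p|\ge r}\int_{A(p)\cap B_\delta(0)}K=0\quad\text{for each }r>0.\tag{7}$$
These are the conditions of [I] in a convenient form, and the comparison principle quoted in Section 2 holds under them.

They are satisfied if $K\le C|\xi|^{-N-\sigma}$ with $0<\sigma<1$, because $A(p)$ occupies a fraction at most $C\min(1,\rho/|p|)$ of the sphere of radius $\rho$. This covers the singular example in [IS].

The curvature is now a principal value, and $V|D\phi|$ is read as $0$ where $D\phi=0$. Suppose that $p=D\psi(x)\ne0$ and $|D^2\psi|\le\Lambda$ on $B_R(x)$. For $\xi\in B_R(0)\setminus A(p/\Lambda)$, the sign of $\psi(x+\xi)-\psi(x)$ is that of $p\cdot\xi$. Since $K$ is even, these points cancel in pairs, and
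$$\kappa(x,\{\psi\ge\psi(x)\})=\int_{A(p/\Lambda)}K(\xi)\operatorname{sgn}\big(\psi(x+\xi)-\psi(x)\big)\,d\xi,\qquad\operatorname{sgn}0=1.\tag{8}$$

**Theorem C.**

1. *For such a kernel, the value of game (K) satisfies $|u^\varepsilon(t,x)-u_T(x)|\le\omega(\varepsilon)$ for all $t$ and $x$. In general it does not converge to the solution of (1).*
2. *If the game is played with $K_n=\min(K,n)$, its value converges locally uniformly to the solution of (1) for $K$, as $\varepsilon\to0$ and then $n\to\infty$.*

*Proof of 1.* On their own turn, either player can force the token arbitrarily close to any $y\in B_\varepsilon(x)$. To see this, take $\delta>0$, with $\delta<|x-y|$ if $y\ne x$. For a unit vector $e$ and $0<\rho<\delta/2$, let
$$\psi(\xi)=\big(\delta^2-|\xi-y|^2\big)\big(|\xi-y-\rho e|^2-\rho^2\big).$$
Then $\psi(x)\le0=\psi(y)$, $D\psi(y)\neq0$, and $E=\{\psi\ge0\}=\overline B_\delta(y)\setminus B_\rho(y+\rho e)$. The contribution of the removed ball cancels that of its reflection in $y$, so
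$$\kappa(y,E)\ge\int_{2\rho<|\xi|<\delta}K-\int_{|\xi|>\delta}K .$$
This is positive for small $\rho$. So the offer is legal, and it confines the token to $\overline B_\delta(y)$.

Either player can therefore accept every offer and undo it, up to an error $\delta$, on the next turn. The number of rounds is bounded independently of $\delta$. So each player can make the game end within $\varepsilon+C_\varepsilon\delta$ of its starting point. Letting $\delta\to0$ proves the estimate.

For $u_T=e^{-|x|^2}$, the stationary limit $u_T$ is not a subsolution. Indeed, for small $x\ne0$ we have $Du_T(x)\neq0$, and the same reflection gives
$$\kappa\big(x,\overline B_{|x|}(0)\big)\le-\int_{|\xi|>2|x|}K<0.$$

*Proof of 2.* By Theorem A, the limit in $\varepsilon$ is the solution $u_n$ for the kernel $K_n$. Denote the corresponding operator by $H_n$. Formula (8) also holds for $K_n$.

For a test function $\phi$ and points $z_n\to z_0$, we claim that
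$$\limsup_n H_n[\phi](z_n)\le H[\phi](z_0).\tag{9}$$
If $D\phi(z_0)=0$, this follows from (8) and the first condition in (7). Otherwise, the second condition makes the contribution of $|\xi|<\delta$ to the curvature uniformly small. On $|\xi|\ge\delta$, Fatou's lemma applies, because $K$ is integrable there and $\operatorname{sgn}$ is upper semicontinuous. This proves (9).

Let $\phi$ touch the upper relaxed limit of the $u_n$ strictly from above at $z_0$, as in (2). Along a subsequence, maximum points $z_n$ of $u_n-\phi$ tend to $z_0$, and $H_n[\phi](z_n)\ge0$. By (9), the upper limit is a subsolution for $K$. Symmetrically, the lower limit is a supersolution.

Finally let $g\in C^2_b$. By (7) and (8), there is $C_g$, independent of $n$, such that $g+C_g(T-t)$ is a supersolution and $g-C_g(T-t)$ is a subsolution for $K_n$. Comparison gives
$$|u_n-g|\le\|u_T-g\|_\infty+C_g(T-t).$$
So both relaxed limits equal $u_T$ at time $T$, and comparison for $K$ finishes the proof. ∎
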